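# Centers and characters of Jacobi-invariant differential operators in arbitrary degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the center of the algebra of invariant differential operators for the real Jacobi group of any degree $n$ and rank $N$, for every irreducible vector-valued weight and every index, singular or not. The center is the image of the center of the enveloping algebra if and only if the index has corank at most one. For scalar weights and indices of rank greater than $n$, we also classify the characters. They form $n+1$ affine spaces, of dimensions $\min(p,n-p)$ for $0\le p\le n$.

## 1. Introduction

### 1.1 Setting

Fix $n,N\ge1$. The Jacobi group is the semidirect product of $\mathrm{Sp}_{2n}(\mathbb R)$ with a Heisenberg group whose center consists of the symmetric $N\times N$ matrices. It acts transitively on $\mathbb H_n\times\mathbb C^{N\times n}$.

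We use the following model of its complexified Lie algebra $\mathfrak g$. Let $V$ have symplectic basis $e_1,\dots,e_n,f_1,\dots,f_n$, with $\omega(f_i,e_j)=\delta_{ij}$. Let $E$ have basis $\epsilon_1,\dots,\epsilon_N$, and extend $\omega$ to $V\oplus E$ with radical $E$. With the Poisson bracket defined by $\omega$,
$$\mathfrak g=S^2(V\oplus E)=\mathfrak s\oplus(V\otimes E)\oplus\mathfrak z,\qquad \mathfrak s=S^2V\cong\mathfrak{sp}_{2n},\quad \mathfrak z=S^2E .$$
This Lie algebra is spanned by
$$A_{ij}=e_if_j,\quad B_{ij}=e_ie_j,\quad C_{ij}=f_if_j,\quad x_{ia}=e_i\epsilon_a,\quad y_{ia}=f_i\epsilon_a,\quad Z_{ab}=\epsilon_a\epsilon_b .$$
For example, $[y_{ia},x_{jb}]=\delta_{ij}Z_{ab}$. Products of these elements will be taken in $S(\mathfrak g)$ or $U(\mathfrak g)$. We write $x_a,y_a$ for the columns of $x,y$.

The $A_{ij}$ are the matrix units of a subalgebra $\mathfrak k\cong\mathfrak{gl}_n$, and the complexified isotropy algebra is $\mathfrak k\oplus\mathfrak z$. Put $K=\mathrm{GL}_n(\mathbb C)$.

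A *weight* is a finite-dimensional irreducible representation $(\rho,F)$ of $\mathfrak k$. An *index* is a complex symmetric $N\times N$ matrix $L$. Put
$$U_L=U(\mathfrak g)/(Z_{ab}-L_{ab}),\qquad \mathbb D_{\rho,L}=\operatorname{End}_{\mathfrak g}\big(U_L\otimes_{U(\mathfrak k)}F\big)^{\rm op}.$$
This is the standard algebraic description of the invariant differential operators on the homogeneous bundle with fiber dual to $(\rho,L)$; see [BCR, §4]. For a scalar weight $\rho=k\operatorname{tr}$, with $k\in\mathbb C$, it becomes
$$\mathbb D_{k,L}=U_L^K/(U_L\mathfrak k_k)^K,\qquad \mathfrak k_k=\{X-k\operatorname{tr}X:X\in\mathfrak k\}.$$
For $n=1$ this is the algebra of [CD], up to rescaling $L$.

After a change of basis in $E$, we may and do assume
$$L=\operatorname{diag}(I_r,0_d),\qquad r+d=N.$$
Write $E=E'\oplus E''$ accordingly. We denote the center of $U(\mathfrak g)$ by $\mathfrak Z(\mathfrak g)$, and similarly for other Lie algebras.

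### 1.2 Previous results

The best result I know is due to Conley and Dahal [CD]. For **degree $n=1$, scalar weight and invertible index**, they proved:

* the center of $\mathbb D_{k,L}$ is the image of $\mathfrak Z(\mathfrak g)$, a polynomial ring in one variable;
* $\mathbb D_{k,L}$ has exactly two characters if $N>1$, and generically five if $N=1$.

The center had been found for $N=1$ by Bringmann, Conley and Richter [BCR], and for $N=2$ by Dahal (see [CD]). In higher degree, Yang [Y, Problem 6] asks for a description of the algebra with trivial weight and index zero.

Two other results are related. Knop [K] describes the center of the algebra of scalar invariant differential operators for a reductive group acting on a smooth affine variety. His theorem applies when $L$ is invertible and $k=\pm N/2$, to the variety $\mathrm{Sp}_{2n}\times^K\mathbb C^{n\times N}$. Our passage to a Poisson center is in the spirit of his work. Panyushev and Yakimova [PY] study the symmetric invariants of $\mathfrak{sp}_{2n}\ltimes(\mathbb C^{2n})^d$. I claim no novelty for the invariants of the Lie algebras themselves.

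### 1.3 New results

Define $c_j\in S(\mathfrak g)$ by
$$\Delta(t)=\det\begin{pmatrix}B&A+tI&x\\ A^T-tI&C&y\\ x^T&y^T&Z\end{pmatrix}=\sum_{j=0}^nc_j\,t^{2n-2j}.$$
Transposition shows that $\Delta$ is even. Let $\Omega_j\in U(\mathfrak g)$ be the symmetrization of $c_j$. Define a skew $d\times d$ matrix $\Gamma$ by
$$\Gamma_{ab}=x_a^Ty_b-x_b^Ty_a\qquad(r<a,b\le N).$$
Let $\mathcal S_d$ be the variety of skew $d\times d$ matrices of rank at most $2n$.

**Theorem A.** *Let $n,N\ge1$, and let $\rho$ and $L$ be arbitrary.*

1. *The center of $\mathbb D_{\rho,L}$ is*
$$\mathbb C[\mathcal S_d]\otimes\mathbb C[\,\Omega_j: d/2<j\le n\,].$$
*The first factor is generated by the $\Gamma_{ab}$, and the listed $\Omega_j$ are algebraically independent over it.*
2. *The image of $\mathfrak Z(\mathfrak g)$ is generated by $\det\Gamma$ and the listed $\Omega_j$.*
3. *This image is the whole center if and only if $d\le1$. In that case the center is the polynomial ring $\mathbb C[\Omega_1,\dots,\Omega_n]$.*

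Thus the restrictions on degree, weight and index in the center theorem of [CD] are all removed, and the exact range in which its surjectivity statement holds is identified.

For the second theorem, let $\mathcal W\subset U_L$ be the Weyl algebra generated by the $x_{ia},y_{ia}$ with $a\le r$. The elements $\mathcal E_{ab}=x_a^Ty_b$, for $a,b\le r$, are $K$-invariant and satisfy the relations of $\mathfrak{gl}_r$. Put
$$\nu(A_{ij})=A_{ij}-\sum_{a\le r}x_{ia}y_{ja}-\tfrac r2\delta_{ij},\quad \nu(B_{ij})=B_{ij}-\sum_{a\le r}x_{ia}x_{ja},\quad \nu(C_{ij})=C_{ij}-\sum_{a\le r}y_{ia}y_{ja}.$$
The subtracted terms form the oscillator representation. Hence $\nu:\mathfrak s\to U_L$ is a $K$-equivariant Lie homomorphism whose image commutes with $\mathcal W$. This device is standard; see [CR, H].

**Theorem B.** *Let $k\in\mathbb C$ and $r=\operatorname{rank}L\ge1$.*

1. *Let $p+q=n$, $m=\min(p,q)$, $\varepsilon=\operatorname{sgn}(q-p)$ and $\mu\in\mathbb C^m$. There is a character $\chi_{p,\mu}$ of $\mathbb D_{k,L}$ with $\mathcal E_{ab}\mapsto-q\delta_{ab}$, whose restriction to $\nu(\mathfrak Z(\mathfrak s))$ has Harish-Chandra parameter*
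$$\Big(\tfrac{r+1}2\pm\mu_1,\dots,\tfrac{r+1}2\pm\mu_m,\ \ \varepsilon k+\tfrac r2+1,\dots,\varepsilon k+\tfrac r2+|q-p|\Big).$$
*Two of these characters coincide exactly when they have the same $p$ and their parameters $\mu$ differ by a signed permutation.*
2. *If $r>n$, these are all the characters. More precisely, the largest commutative quotient of $\mathbb D_{k,L}$ is a product of polynomial rings,*
$$\mathbb D_{k,L}^{\rm ab}\cong\prod_{p=0}^n\mathbb C[T_1,\dots,T_{\min(p,n-p)}].$$
3. *The bound $r>n$ is sharp: if $r\le n$ and $\frac r2-k\notin\{0,\dots,n\}$, there is a further character.*

For $n=1$, part 2 recovers the two characters of [CD], with Casimir eigenvalues $(\pm k+\frac N2+1)^2-1$. For every $n\ge2$ there are continuous families of characters. We do not classify the additional characters that occur when $r\le n$.

We freely use the PBW theorem and the first fundamental theorems of invariant theory for $\mathrm{GL}_n$ and $\mathrm{Sp}_{2n}$ [GW]. "Averaging" means projecting onto $K$-invariants.

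## 2. Symbols

Give $\mathfrak s$, $V\otimes E$ and $\mathfrak z$ the degrees $2$, $1$ and $0$. The bracket has degree $-2$. For the resulting filtration, $\operatorname{gr}U_L=\mathbb C[P]$ with its Lie–Poisson bracket, where
$$P=\{\Xi\in\mathfrak g^*:Z=L\}.$$
Put $Y=\{\Xi\in P:A=0\}$. We regard points of $\mathfrak g^*$ as symmetric bilinear forms on $V\oplus E$:
$$\Xi=\begin{pmatrix}\xi&v\\v^T&Z\end{pmatrix},\qquad \xi=\begin{pmatrix}B&A\\A^T&C\end{pmatrix},\qquad v=\binom xy=(v',v'').$$
Here $v''$ consists of the last $d$ columns. Let $J$ be the Gram matrix of $\omega$ on $V$, so that $\Gamma=v''^TJ^{-1}v''$.

The algebra $\mathfrak g$ acts on $V\oplus E$ by traceless maps preserving $\omega$. Since $\Delta(t)=\det(\Xi-t\omega)$, each $c_j$ is invariant, and so $\Omega_j\in\mathfrak Z(\mathfrak g)$. Rescaling $V$ shows that $c_j$ is homogeneous of degree $4j$. On $P$, Schur complements give
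$$\Delta(t)=\det\begin{pmatrix}\xi-v'v'^T-tJ&v''\\v''^T&0\end{pmatrix}=\det(\Gamma)\,t^{2n-d}+\text{lower powers of }t. \tag{1}$$

In $U_L$, the space $V\otimes E''$ commutes with $V\otimes E$. The $\Gamma_{ab}$ are also $\mathfrak s$-invariant. Hence they are central in $U_L$, and their symbols are Poisson central.

Let $\mathcal R=(U_L\otimes\operatorname{End}(F)^{\rm op})^K$. The action of $\mathfrak k$ on $\operatorname{End}F$ integrates to $K$ because $F$ is irreducible. There is a homomorphism $\mathcal R\to\mathbb D_{\rho,L}$ under which $\sum u_i\otimes M_i$ acts by
$$u\otimes f\mapsto\sum uu_i\otimes M_if.$$
Identify $\mathbb D_{\rho,L}$ with $((U_L\otimes_{U(\mathfrak k)}F)\otimes F^*)^K$. By PBW and averaging, the homomorphism is surjective in each filtration degree, and its associated graded map is restriction:
$$(\mathbb C[P]\otimes\operatorname{End}(F)^{\rm op})^K\longrightarrow(\mathbb C[Y]\otimes\operatorname{End}(F)^{\rm op})^K=\operatorname{gr}\mathbb D_{\rho,L}. \tag{2}$$

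## 3. Three geometric lemmas

Put $l=\lfloor d/2\rfloor$ and $\Sigma=\mathcal S_d\times\mathbb C^{\max(n-l,0)}$. Define
$$\pi=(\Gamma,c_{l+1},\dots,c_n):Y\to\Sigma .$$

**Lemma 1.** *The map $\pi$ is dominant. Every $f\in\mathbb C[Y]$ that is algebraic over $\mathbb C(\Sigma)$ lies in $\pi^*\mathbb C[\Sigma]$.*

*Proof.* First suppose $d\ge2n$. Then $\pi$ is surjective and $\pi^*\mathbb C[\Sigma]=\mathbb C[v'']^{\mathrm{Sp}_{2n}}$. This is the ring of invariants in $\mathbb C[Y]$ of a connected group: $\mathrm{Sp}_{2n}$ acting on $v''$, times the translations in the other coordinates. An element algebraic over this ring has a finite orbit, so it is invariant.

Now suppose $d<2n$, so that $\Sigma$ is an affine space. We prove:

* (i) $\pi$ has a rational section;
* (ii) $\pi(Y)$ contains the complement of a closed set of codimension at least two.

We work over a field $\mathbb F\supseteq\mathbb C$ and take $v'=0$. Let $v''=v_0g$, where $g\in\mathrm{GL}_d(\mathbb F)$ and the columns of $v_0$ are the coordinate vectors indexed by a $d$-element subset $D$ of $\{e_i,f_i\}$. Then $\Delta(t)$ is $(-1)^d\det(g)^2$ times the principal minor of $\xi-tJ$ obtained by deleting $D$. As $g$ varies, $\Gamma$ runs over all skew matrices whose rank is twice the number of pairs $\{e_i,f_i\}$ contained in $D$.

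For symmetric matrices $B',C'$ of equal size,
$$\det\begin{pmatrix}B'&tI\\-tI&C'\end{pmatrix}=\det(t^2I+B'C').$$
Every square matrix over a field is a product of two symmetric matrices [TZ]. So this determinant can be any monic polynomial in $t^2$ of the appropriate degree.

*Case $d=2l$.* Take $D=\{e_i,f_i:i\le l\}$. We obtain every invertible $\Gamma$, together with arbitrary $c_{l+1},\dots,c_n$. Taking $\mathbb F=\mathbb C(\Sigma)$ proves (i). If $d=0$, taking $\mathbb F=\mathbb C$ proves (ii).

If $d>0$, take also $D=\{e_i,f_i:i<l\}\cup\{e_l,e_{l+1}\}$. We obtain every $\Gamma$ of rank $d-2$. With $\xi$ block diagonal, $\Delta$ can be any polynomial of exact degree $n-l-1$ in $t^2$. So $\pi(Y)$ contains a dense open subset of the hypersurface $\operatorname{Pf}\Gamma=0$. This proves (ii).

*Case $d=2l+1$.* Take $D=\{e_i,f_i:i\le l\}\cup\{e_{l+1}\}$. We obtain every $\Gamma$ of rank $2l$. With $\xi$ block diagonal, $\Delta$ can be any polynomial of exact degree $n-l-1$ in $t^2$. This proves (i).

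For (ii), let $\mathbb F=\mathbb C$. Take the remaining block of $B$ to be the identity, and the remaining block of $C$ to be
$$\begin{pmatrix}\alpha&\beta^T\\ \beta&\operatorname{diag}(\gamma_i)\end{pmatrix},$$
with the $\gamma_i$ distinct. The minor is then
$$\prod_i(t^2+\gamma_i)\cdot\Big(\alpha-\sum_i\frac{\beta_i^2}{t^2+\gamma_i}\Big).$$
By partial fractions, this can be any polynomial of degree at most $n-l-1$ in $t^2$. The skew matrices of rank less than $2l$ have codimension three, or do not exist if $d=1$. This proves (ii).

Finally, let $f$ be algebraic over $\mathbb F=\mathbb C(\Sigma)$. In the domain $\mathbb C[Y]\otimes_{\mathbb C[\Sigma]}\mathbb F$, the subring $\mathbb F[f]$ is a field. By (i), it has an $\mathbb F$-algebra homomorphism to $\mathbb F$. Hence $f\in\mathbb F$. Write $f=f_1/f_2$ with coprime $f_1,f_2\in\mathbb C[\Sigma]$. If $f_2$ were nonconstant, (ii) would give a point of $\pi(Y)$ where $f_2=0$ and $f_1\ne0$. This contradicts the identity $f_2f=f_1$ on $Y$. ∎

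**Lemma 2.** *For generic $\Xi\in Y$:*

1. *evaluation at $\Xi$ maps $(\mathbb C[Y]\otimes\operatorname{End}F)^K$ onto $\operatorname{End}F$;*
2. *the differentials at $\Xi$ of the elements of $\mathbb C[P]^K$ span a space of dimension $\dim Y$.*

*Proof.* Let $Y^\circ\subset Y$ be the locus where $BC$ has distinct nonzero eigenvalues. Each of its points is $K$-conjugate to one with $B=I$ and $C$ diagonal. The stabilizer of such a point consists of diagonal sign matrices. It is trivial if the column $x_1$ has no zero entry. This is where $N\ge1$ is used.

The set $Y^\circ$ is the nonvanishing locus of an invariant, and all its orbits have the same dimension. These orbits are therefore closed in $Y$. So the generic orbit $O\subset Y$ is closed in $P$ and isomorphic to $K$.

Restriction to $O$ is surjective, and remains so on invariants. This gives part 1. If $\mathcal I\subset\mathbb C[P]$ is the ideal of $O$, then $\mathcal I^K\to(\mathcal I/\mathcal I^2)^K$ is surjective. The target is the conormal space to $O$ at $\Xi$, of dimension $\dim P-\dim K=\dim Y$. This gives part 2. ∎

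**Lemma 3.** *For generic $\Xi\in Y$, the alternating form $\Xi([\cdot,\cdot])$ on $\mathfrak g/\mathfrak z=T^*_\Xi P$ has corank at most $\dim\Sigma$.*

*Proof.* By semicontinuity, one such point suffices. Take $v'=0$. Then $V\otimes E'$ is a nondegenerate orthogonal summand, and $V\otimes E''$ is isotropic.

Regard the columns of $v''$ as linear forms on $V$, and let $W$ be their common kernel. The subspace of $\mathfrak s$ orthogonal to $V\otimes E''$ is $S^2W$. Linear algebra, as in Raïs's index formula, shows that the corank is
$$2nd-\dim(S^2V/S^2W)+\operatorname{corank}\big(\xi([\cdot,\cdot])|_{S^2W}\big). \tag{3}$$

If $d\ge2n$, choose $v''$ with $W=0$. Then (3) equals $2nd-n(2n+1)=\dim\mathcal S_d$.

If $d<2n$ and $v''$ has rank $d$, the first two terms of (3) contribute $\binom d2$. Take $B=I$ and $C$ diagonal with distinct nonzero entries. Put $V_j=\operatorname{span}(e_i,f_i:i>j)$. The restriction of $\xi$ to $S^2V_j\cong\mathfrak{sp}_{2n-2j}$ is regular semisimple, so the form has corank $n-j$ there.

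For $d=2l$, choose $W=V_l$. The last term of (3) is $n-l$.

For $d=2l+1$, choose $W=V_{l+1}\oplus\mathbb Cf_{l+1}$. The decomposition
$$S^2W=S^2V_{l+1}\oplus V_{l+1}f_{l+1}\oplus\mathbb Cf_{l+1}^2$$
is orthogonal, and the summands have coranks $n-l-1$, $0$ and $1$.

In both cases (3) equals $\binom d2+n-l=\dim\Sigma$. ∎

## 4. Proof of Theorem A

**Part 1.** The entries of $v''$ commute in $U_L$, so the central elements $\Gamma_{ab}$ satisfy the equations of $\mathcal S_d$. Together with $\Omega_{l+1},\dots,\Omega_n$, they define a filtered homomorphism $\psi$ from $\mathbb C[\Sigma]$ to the center of $\mathbb D_{\rho,L}$. Its associated graded map is $\pi^*\otimes1$. By Lemma 1, $\psi$ is injective.

Let $D$ be central, of filtration degree $i$. Its symbol is central in $\operatorname{gr}\mathbb D_{\rho,L}$. By Lemma 2(1), the symbol takes scalar values. So it equals $f\otimes1$ for some homogeneous $f\in\mathbb C[Y]^K$. Lift $D$ to $\widetilde D\in\mathcal R$ of degree $i$, with symbol $\sigma$. By (2), $\sigma|_Y=f\otimes1$.

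Let $\varphi\in\mathbb C[P]^K$ be homogeneous of degree $j$, with lift $\widetilde\varphi\in U_L^K$. Its Hamiltonian vector field $H_\varphi$ kills the entries of $A$, so it is tangent to $Y$. The commutator $[\widetilde\varphi\otimes1,\widetilde D]$ has degree at most $i+j-2$, and its symbol in that degree is $H_\varphi\sigma$. The commutator maps to zero in $\mathbb D_{\rho,L}$. Hence
$$H_\varphi f=0\quad\text{on }Y. \tag{4}$$

Take $\Xi\in Y$ generic. The components of $\pi$ are restrictions of Poisson central functions, so every $H_\varphi(\Xi)$ lies in $\ker \mathrm d\pi_\Xi$. This kernel has dimension $\dim Y-\dim\Sigma$. By Lemmas 2(2) and 3, the vectors $H_\varphi(\Xi)$ span a space of at least that dimension. They therefore span the kernel.

By (4), $\mathrm df$ vanishes on $\ker\mathrm d\pi$ generically. So $f$ is algebraic over $\mathbb C(\Sigma)$, and Lemma 1 gives $f\in\pi^*\mathbb C[\Sigma]$. We can therefore lower the degree of $D$ by subtracting an element of the image of $\psi$. Induction on the degree proves that $\psi$ is surjective.

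**Part 2.** We first show that $S(\mathfrak g)^{\mathfrak g}$ is generated by the $Z_{ab}$ and $c_1,\dots,c_n$. Let $f$ be an invariant.

The Heisenberg group acts on $V\oplus E$ through all the shears given by $\operatorname{Hom}(V,E)$. Where $\det Z\ne0$, it therefore moves $\Xi$ to a point with $v=0$. At such a point $\Delta(t)=\det Z\cdot\det(\xi-tJ)$. The coefficients of $\det(\xi-tJ)$ generate $S(\mathfrak s)^{\mathfrak s}$. Hence
$$(\det Z)^sf=G(Z,c_1,\dots,c_n)$$
for some polynomial $G$ and some $s\ge0$.

Suppose $s>0$. For each fixed $Z$ of corank one, Lemma 1 shows that $c_1,\dots,c_n$ are algebraically independent, so $G(Z,\cdot)=0$. Thus the irreducible polynomial $\det Z$ divides $G$, and we may lower $s$. This proves the claim.

It follows that $\mathfrak Z(\mathfrak g)$ is generated by the $Z_{ab}$ and the $\Omega_j$. Symmetrization is $S(\mathfrak z)$-linear, so it descends to a map $\mathbb C[P]\to U_L$. By (1), $\Omega_j$ maps to $0$ if $2j<d$, and to $\det\Gamma$ if $2j=d$. If $d$ is odd or $d>2n$, then $\det\Gamma=0$. This proves part 2.

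**Part 3.** If $d\le1$, then $\mathcal S_d$ is a point. If $d\ge2$, an off-diagonal entry $\Gamma_{ab}$ is a nonzero linear function on the cone $\mathcal S_d$, so it is not a polynomial in $\det\Gamma$. Now apply parts 1 and 2. ∎

## 5. Construction of characters

From now on $\mathbb D=\mathbb D_{k,L}$.

### 5.1 Descent to a centralizer

Let $h=\sum h_iA_{ii}$ with $h_i\in\mathbb Z$. Write $\mathfrak g=\mathfrak g_-\oplus\mathfrak g_0\oplus\mathfrak g_+$ according to the sign of the eigenvalue of $\operatorname{ad}h$. Use the same notation for $\mathfrak k$, $\mathfrak s$ and $V$.

Let $U_0$ be the image of $U(\mathfrak g_0)$ in $U_L$. The projection $\operatorname{pr}:U_L^h\to U_0$ along $U_L^h\cap U_L\mathfrak g_+$ is a $\mathfrak k_0$-equivariant algebra homomorphism. Define a character of $\mathfrak k_0$ by
$$\lambda(X)=k\operatorname{tr}X-\operatorname{tr}(\operatorname{ad}X|_{\mathfrak k_+}),$$
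and put
$$\mathbb D_h=U_0^{\mathfrak k_0}\big/\big(U_0\{X-\lambda(X):X\in\mathfrak k_0\}\big)^{\mathfrak k_0}.$$
The next lemma adapts Vogan's homomorphism for $\theta$-stable parabolic subalgebras [V].

**Lemma 4.** *The map $\operatorname{pr}$ induces a homomorphism $\mathbb D\to\mathbb D_h$.*

*Proof.* Let $M_0=U_0\otimes_{U(\mathfrak k_0)}\mathbb C_\lambda$, with generator $w$. Let $M=U(\mathfrak g)\otimes_{U(\mathfrak g_0+\mathfrak g_+)}M_0$, where $\mathfrak g_+$ kills $M_0$. For $u\in U_L^K$ we have $uw=\operatorname{pr}(u)w$. We must show that $uw=0$ when $u\in(U_L\mathfrak k_k)^K$.

Averaging kills $[\mathfrak k,U_L]$, so such a $u$ also lies in $\mathfrak k_kU_L$. Let $M'$ be $M$ with $X\in\mathfrak k$ acting as $X-k\operatorname{tr}X$. A free $U_L$-resolution $Q_\bullet$ of $M$ is free over $U(\mathfrak k)$. So $H_*(\mathfrak k,M')$ is the homology of $Q_\bullet/\mathfrak k_kQ_\bullet$. It follows that the $\mathfrak k$-endomorphism $u$ of $M'$ induces zero on $H_*(\mathfrak k,M')$.

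Let $\kappa$ span the top exterior power of $\mathfrak k_+$. The algebra $\mathfrak k_+$ is nilpotent and kills $w$, so $\kappa\otimes w$ is a cycle in $\Lambda^\bullet\mathfrak k\otimes M'$. Hence $\kappa\otimes uw$ is a boundary.

Pass to the relative complex, which is the quotient
$$\big(\Lambda^\bullet(\mathfrak k/\mathfrak k_0)\otimes M'\big)_{\mathfrak k_0}.$$
Put $s=\operatorname{tr}(\operatorname{ad}h|_{\mathfrak k_+})$. The $h$-weights of the first factor are at most $s$, with equality only on $\mathbb C\kappa$. Those of $M'$ are at most $-s$, with equality only on $M_0$. Only weight zero survives in the coinvariants, so the relative complex is concentrated in one degree.

Since $M_0$ is a semisimple $\mathfrak k_0$-module, the single term of this complex is the $\lambda$-eigenspace of $M_0$. The boundary $\kappa\otimes uw$ maps to $uw$ in that eigenspace. Hence $uw=0$. ∎

### 5.2 Proof of Theorem B(1)

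Let $T_j\in U_L^K$ be the image under $\nu$ of the symmetrization of the invariant $\frac{(-1)^j}2\operatorname{tr}\big((J\xi)^{2j}\big)\in S(\mathfrak s)$. The $T_j$ commute with one another. At $A=0$, this invariant becomes $\tau_j=\operatorname{tr}\big((BC)^j\big)$.

Fix $p+q=n$, and take
$$h_i=-1\ \ (i\le p),\qquad h_i=1\ \ (i>p). \tag{5}$$
Then $\mathfrak g_+$ contains the $y_{ia}$ with $i\le p$ and the $x_{ia}$ with $i>p$. Hence $\operatorname{pr}(\mathcal E_{ab})=-q\delta_{ab}$.

We have $U_0=U(\mathfrak s_0)$, where
$$\mathfrak s_0=\mathfrak{gl}(V_+)=\mathfrak k_0\oplus\mathfrak p_0,\qquad \mathfrak k_0=\mathfrak{gl}_p\oplus\mathfrak{gl}_q.$$
Here $\mathfrak p_0$ is spanned by the entries of the $p\times q$ matrices $B_0=(B_{ij})_{i\le p<j}$ and $C_0=(C_{ij})_{i\le p<j}$. For the usual filtration,
$$\operatorname{gr}\mathbb D_h=S(\mathfrak p_0)^{\mathfrak k_0}=\mathbb C\big[\operatorname{tr}\big((B_0C_0^T)^j\big):1\le j\le m\big], \tag{6}$$
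and these generators are algebraically independent.

The formulas for $\nu$ give $\nu(\mathfrak s_+)\subset U_L\mathfrak g_+$ and
$$\operatorname{pr}\nu(X)=X+\tfrac r2\operatorname{tr}(X|_{V_+})\qquad(X\in\mathfrak s_0). \tag{7}$$
Let $\phi_p:\mathbb D\to\mathbb D_h$ be the homomorphism of Lemma 4. By (7), $\phi_p(T_j)$ has symbol $2\operatorname{tr}\big((B_0C_0^T)^j\big)$. By (6),
$$\mathbb D_h\text{ is the polynomial ring on }\phi_p(T_1),\dots,\phi_p(T_m). \tag{8}$$

It remains to compute the parameters. In the standard coordinates of $\mathfrak{gl}(V_+)$, the character $\lambda$ has $p$ entries $-k-q$ and $q$ entries $k-p$. Suppose $p\le q$; the other case is symmetric.

Consider the principal series of the universal cover of $\mathrm U(p,q)$ induced from the restriction of $\lambda$ and a continuous parameter $\mu\in\mathbb C^p$. By Frobenius reciprocity it contains $\lambda$ exactly once. So it defines a character of $\mathbb D_h$, whose composite with $\phi_p$ we call $\chi_{p,\mu}$.

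The centralizer in $\mathfrak u(p)\oplus\mathfrak u(q)$ of a maximal split torus is $\mathfrak u(1)^p\oplus\mathfrak u(q-p)$. The infinitesimal character of this principal series therefore has entries
$$-\tfrac n2\pm\mu_i\quad(1\le i\le p),\qquad k-p+\tfrac{q-p+1}2-i\quad(1\le i\le q-p).$$
To obtain the parameter for $\nu(\mathfrak s)$, add to each entry $\frac r2$ from (7) and $\frac{n+1}2$ from the half-sum of the roots of $\mathfrak s_+=S^2V_+$. This gives the stated formula.

By this formula, $\chi_{p,\mu}(T_j)$ is a symmetric polynomial in the $\mu_i^2$, with leading part a nonzero multiple of $\sum\mu_i^{2j}$. For $j\le m$, these polynomials freely generate the invariants of the signed permutation group. By (8), its orbits parametrize the characters of $\mathbb D_h$ bijectively. Different values of $p$ are distinguished by $\mathcal E_{11}$. ∎

### 5.3 Proof of Theorem B(3)

Let $r\le n$ and $h=\sum_{i>r}A_{ii}$. Then $\mathfrak g_0$ is the direct sum of $\mathfrak{gl}_{n-r}$ and the Jacobi algebra of degree $r$ and rank $N$. On $\mathfrak{gl}_r$ we have $\lambda=(k+n-r)\operatorname{tr}$.

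Let $\mathbf x=(x_{ia})_{i,a\le r}$ and $s=k+n-\frac{3r}2$. Make $\mathbb C[\mathbf x,(\det\mathbf x)^{-1}](\det\mathbf x)^s$ into a $U_0$-module as follows. The Weyl algebra acts by differential operators, $\mathfrak{sp}_{2r}$ by the oscillator representation, the $x_{ia},y_{ia}$ with $a>r$ by zero, and $\mathfrak{gl}_{n-r}$ by $\lambda$.

The $\lambda$-eigenspace of this module is the line spanned by $(\det\mathbf x)^s$. By Lemma 4, it gives a character of $\mathbb D$. The value on $\mathcal E_{11}$ is $s-(n-r)=k-\frac r2$. By hypothesis, this is none of $0,-1,\dots,-n$. ∎

## 6. Proof of Theorem B(2)

Assume $r>n$. Let $I_p\subset\mathbb D$ be the two-sided ideal generated by the elements $\mathcal E_{ab}+q\delta_{ab}$, where $q=n-p$. The main work is to show that $\mathbb D/I_p$ is generated by $T_1,\dots,T_m$. We begin with a form of the Capelli identity.

**Lemma 5.** *Let $w$ be a vector in a $\mathcal W$-module, with $\mathcal E_{ab}w=0$ for $a\ne b$. Then*
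$$\prod_{j=0}^n(\mathcal E_{j+1,j+1}+n-j)\,w=0.$$
*If also $\mathcal E_{aa}w=-qw$ for all $a$, then every $(p+1)\times(p+1)$ minor of $(x_1,\dots,x_{p+1})$ kills $w$.*

*Proof.* Tensor the module with $\Lambda^\bullet\mathbb C^n$. Let $\varepsilon_i$ and $\iota_i$ be exterior multiplication and contraction. Put $\alpha_a=\sum_i\varepsilon_i\otimes x_{ia}$ and $\beta_a=\sum_i\iota_i\otimes y_{ia}$. Then
$$\beta_b\alpha_a+\alpha_a\beta_b=\mathcal E_{ab}+\delta_{ab}(n-\deg),\qquad[\mathcal E_{ab},\alpha_{a'}]=\delta_{ba'}\alpha_a,$$
where $\deg$ is the exterior degree.

Put $w_j=\alpha_j\cdots\alpha_1(1\otimes w)$. Induction on $j$ gives $\beta_bw_j=0$ for $b>j$. Therefore
$$\beta_{j+1}w_{j+1}=(\mathcal E_{j+1,j+1}+n-j)\,w_j .$$
The vector $w_{n+1}$ is defined because $r>n$, and it is zero because $\Lambda^{n+1}\mathbb C^n=0$. Applying $\beta_1\cdots\beta_{n+1}$ to it gives the first assertion.

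Under the second hypothesis, $\beta_{j+1}w_{j+1}=(p-j)w_j$. Downward induction gives $w_{p+1}=0$, which is the second assertion. ∎

By PBW, $U_L=U(\mathfrak q)\otimes\mathcal W$, where $\mathfrak q=\nu(\mathfrak s)\ltimes(V\otimes E'')$. We now use a different filtration: the usual one on $U(\mathfrak q)$, with all of $\mathcal W$ in degree zero. Put
$$R=S(\mathfrak q/\nu(\mathfrak k))=\mathbb C[B,C,x'',y''],\qquad\mathcal A=(R\otimes\mathcal W)^K,$$
where $x'',y''$ are the last $d$ columns of $x,y$.

The symbol of $X-k\operatorname{tr}X$, for $X\in\mathfrak k$, is $\nu(X)$. Averaging therefore gives a surjection of graded algebras $\mathcal A\to\operatorname{gr}\mathbb D$, taking $\tau_j$ to the symbol of $T_j$. Let $\mathcal J\subset\mathcal A$ be the two-sided ideal generated by the $\mathcal E_{ab}+q\delta_{ab}$. These elements have degree zero, so we obtain a surjection
$$\mathcal A/\mathcal J\longrightarrow\operatorname{gr}(\mathbb D/I_p). \tag{9}$$

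**Lemma 6.** *The map $R^K\to\mathcal A/\mathcal J$ is surjective.*

*Proof.* Filter by degree in $\mathcal W$ and apply the first fundamental theorem. This shows that $\mathcal A$ is generated by $R^K$ and the elements
$$x_a^TC(BC)^jx_b,\qquad y_a^TB(CB)^jy_b,\qquad x_a^T(CB)^jy_b$$
in which at least one of $a,b$ is at most $r$.

An eigenvector of $\operatorname{ad}\mathcal E_{aa}$ in $\mathcal A$ with nonzero eigenvalue lies in $\mathcal J$. This covers all the displayed elements except $x_a^T(CB)^jy_a$ with $a\le r$.

For $j=0$, that element is congruent to $-q$. For $j\ge1$ it is congruent to $-\tau_j/2$, because
$$4x_a^T(CB)^jy_a+2\tau_j=\big[\,y_a^TB(CB)^{j-1}y_a,\ x_a^TCx_a\,\big]\in\mathcal J.\qquad∎$$

Take $h$ as in (5). For $f\in R$, let $f_0\in S(\mathfrak p_0)$ be obtained by setting all variables of nonzero $h$-weight equal to zero.

**Lemma 7.** *If $f\in R^K$ and $f_0=0$, then $f\in\mathcal J$.*

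*Proof.* Let $w$ be the class of $1$ in $M=(R\otimes\mathcal W)/(R\otimes\mathcal W)\mathcal J$. By averaging, it suffices to prove $fw=0$.

*Step 1: localization.* Let $\delta=\det(x_{ia})_{i,a\le p}$, with $\delta=1$ if $p=0$. Since $\operatorname{ad}\delta$ is locally nilpotent, we may localize $M$ at $\delta$. Define a $q\times p$ matrix $z$, and matrices $\mathsf u,\mathsf u'$, by
$$(x_1,\dots,x_p)=\mathsf u\cdot(x_{ia})_{i,a\le p},\qquad \mathsf u=\binom{I_p}{z},\qquad \mathsf u'=\binom{-z^T}{I_q},$$
where $I_p,I_q$ here denote identity matrices. We claim that in the localization, $w$ is killed by all entries of
$$\mathsf u^TC\mathsf u,\qquad \mathsf u^Ty'',\qquad \mathsf u'^TB\mathsf u',\qquad \mathsf u'^Tx''. \tag{10}$$

Put $b=p+1\le r$. For $a,a'\le p$, the proof of Lemma 6 shows that $\mathcal J$ contains the entries of
$$x_a^TCx_{a'},\qquad x_a^Ty'',\qquad x_a^Ty_b,\qquad y_b^TBy_b,\qquad x''^Ty_b. \tag{11}$$
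The first two expressions give the claim for the first two matrices in (10). The third gives $\mathsf u^Ty_bw=0$.

Let $\eta$ consist of the last $q$ entries of $y_b$. Then
$$y_b=\mathsf u'\eta+\binom{\mathsf u^Ty_b}{0}.$$
The ring $R[z,y_b]$ is commutative. So the last two expressions in (11) give
$$\eta^T(\mathsf u'^TB\mathsf u')\eta\,w=0,\qquad(x''^T\mathsf u')\eta\,w=0. \tag{12}$$

Put $\zeta=\mathsf u'^Tx_b$. Each $\delta\zeta_i$ is a $(p+1)\times(p+1)$ minor of $(x_1,\dots,x_{p+1})$. By Lemma 5, $\zeta_iw=0$. The $\zeta_i$ commute with $R[z]$, and $[\eta_i,\zeta_j]=\delta_{ij}$. Applying $\zeta_i\zeta_j$ to the first equation in (12), and $\zeta_i$ to the second, proves the rest of the claim.

*Step 2: a power of $\delta$ kills $fw$.* The polynomial $f$ has $h$-weight zero and $f_0=0$. So it lies in the ideal generated by the variables of positive weight. These are the $C_{ij}$ and $y''_{ia}$ with $i,j\le p$, and the $B_{ij}$ and $x''_{ia}$ with $i,j>p$.

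Being $K$-invariant, $f$ is unchanged by the substitution
$$(B,C,x'',y'')\mapsto(g^{-1}Bg^{-T},\ g^TCg,\ g^{-1}x'',\ g^Ty''),\qquad g=\begin{pmatrix}1&0\\z&1\end{pmatrix}.$$
This substitution turns the variables of positive weight into the entries of (10). Hence $fw=0$ in the localization. Thus $\delta^sfw=0$ in $M$ for some $s\ge0$.

*Step 3: removing $\delta$.* The group $K$ acts on $M$ and fixes $fw$. So every $K$-translate of $\delta^s$ kills $fw$. Put $\delta^*=\det(y_{ia})_{i,a\le p}$. Then $fw$ is killed by
$$\Theta=\int_{\mathrm U(n)}g\big((\delta^*)^s\delta^s\big)\,dg\in\mathcal W^K.$$

The algebra $\mathcal W^K$ is generated by the $\mathcal E_{ab}$. So there is a single scalar $\theta$ by which $\Theta$ acts on every vector, in any $\mathcal W$-module, on which $\mathcal E_{ab}=-q\delta_{ab}$. The vector $fw$ has this property.

So does the vector $1$ in the Fock module $\mathbb C[x_{ia}\,(i\le p),\ y_{ia}\,(i>p)]$, in which the remaining generators of $\mathcal W$ kill $1$. Taking the constant term of $\Theta\cdot1$ gives
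$$\theta=\big(\delta(\partial)^s\delta^s\big)\int_{\mathrm U(n)}|\det g_{[p]}|^{2s}\,dg,$$
where $g_{[p]}$ is the upper left $p\times p$ block of $g$. The first factor is the squared Fischer norm of the nonzero real polynomial $\delta^s$. Both factors are therefore positive. Hence $fw=0$. ∎

*Completion of the proof.* For $f\in R^K$, the polynomial $f_0$ is $\mathfrak k_0$-invariant. By (6), it is a polynomial in $(\tau_1)_0,\dots,(\tau_m)_0$. Lemmas 6 and 7 now show that $\tau_1,\dots,\tau_m$ generate $\mathcal A/\mathcal J$. By (9), the commuting elements $T_1,\dots,T_m$ generate $\mathbb D/I_p$. Since $\phi_p$ kills $I_p$, (8) shows that it induces an isomorphism
$$\mathbb D/I_p\cong\mathbb D_h\cong\mathbb C[T_1,\dots,T_m]. \tag{13}$$

The image of $\mathfrak{sl}_r$ in $\mathbb D^{\rm ab}$ is zero. So $\mathcal E_{ab}=\delta_{ab}\,e$ there, for a single element $e$. Apply Lemma 5 to the generator of $\mathcal W/\sum_{a\ne b}\mathcal W\mathcal E_{ab}$ and average. The product in that lemma then lies in $\sum_{a\ne b}\mathcal W^K\mathcal E_{ab}$. Consequently
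$$e(e+1)\cdots(e+n)=0\quad\text{in }\mathbb D^{\rm ab}.$$
The Chinese remainder theorem gives $\mathbb D^{\rm ab}\cong\prod_{p=0}^n(\mathbb D/I_p)^{\rm ab}$, and (13) identifies the factors. By §5.2, the characters of the $p$-th factor are exactly the $\chi_{p,\mu}$. ∎
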